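\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\d{\,{\rm d}}
\def\h{\mathfrak{h}}
\def\Q{\mathcal{Q}}
\def\fl{(-\Delta)^{\frac s2}}
\def\re{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Stabilizable sets and optimal decay rates]
{Stabilizable sets and optimal decay rates\\ for heat equations with potentials in $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the equation $(\partial_t+H)y=0$ in $\R^n$, where
$H=(-\Delta)^{s/2}+V$ and $s>0$, with a bounded feedback acting on a measurable
set $E$. We show that the supremum of the attainable decay rates is the limit, as
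$R\to\infty$, of the Dirichlet ground state energy of $H$ on the holes
$\{x:|E\cap B(x,R)|<1/R\}$. Equivalently, $E$ is stabilizable exactly when it is
thick along the wells of $H$. This holds for all $n$ and $s$, and for a class of
potentials containing the confining ones, the polynomials bounded below, and those
with uniformly controlled scale-critical singularities. It extends the
characterizations of Huang, Wang and Wang, and we obtain the necessary and sufficient
condition that they left open for Schr\"odinger operators.

A smooth example shows that the formula fails for unrestricted $V$. After modifying
the holes, we find the exact rate with no upper bound on $V$ in two cases: nonlocal
operators with regular control sets, and $-\partial_x^2+V$ on the line with arbitrary
measurable control sets.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Notation}
We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of the complex
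space $L^2(\R^n)$, $B(x,r)$ for an open ball, and $B_r:=B(0,r)$. The measure and the
characteristic function of a set $E$ are $|E|$ and $\chi_E$. Let $\N:=\{0,1,\dots\}$,
$V_\pm:=\max\{\pm V,0\}$ and $|D|:=(-\Delta)^{1/2}$. Given $s>0$, put
\[
a:=s/2,\qquad w(x):=(1+|x|^2)^{-\frac{n+s}{2}}.
\]
If $s<n$, let $\kappa:=n/s$. If $s\ge n$, let $\kappa$ be any fixed number in
$(1,\infty)$. Put $q:=2\kappa/(\kappa-1)$ and $p:=q/(q-1)$. Then
\begin{equation}\label{exponents}
\frac1p=\frac1\kappa+\frac1q,\qquad s\ge\frac n\kappa,\qquad H^a(\R^n)\subset L^q(\R^n).
\end{equation}

\subsection{Equation}
We consider
\begin{equation}\label{equ}
(\partial_t+H)y=0\ \text{ in }(0,\infty)\times\R^n,\qquad y(0)\in L^2(\R^n),\qquad H=\fl+V.
\end{equation}
Throughout the paper, $V\in L^1_{loc}(\R^n)$ is real, and for some $\delta_0\in(0,1)$
and $b_0\ge0$,
\begin{equation}\label{standing}
\int V_-|u|^2\le\delta_0\||D|^au\|^2+b_0\|u\|^2\quad\text{for all }u\in H^a(\R^n).
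\end{equation}
Then $H$ is the self-adjoint operator of the closed semibounded form
\[
\h(u,v):=(|D|^au,|D|^av)+\int Vu\bar v,\qquad \h(u):=\h(u,u).
\]
The form domain $\Q$ consists of the $u$ for which
$\|u\|_\Q^2:=\|u\|^2+\||D|^au\|^2+\int V_+|u|^2$ is finite. The Dirichlet ground state
energy of a measurable set $\Omega$ is
\[
\lambda_1(\Omega):=\inf\{\h(u):u\in\Q,\ \|u\|=1,\ u=0\text{ a.e. outside }\Omega\},
\qquad\inf\emptyset:=+\infty.
\]
We use three further conditions. For $s=2$, the first two are those of \cite{HWW}.

\smallskip
\noindent{\it Condition I.} Inequality \eqref{standing} holds with $b_0=0$.

\smallskip
\noindent{\it Condition II.} $V$ is locally bounded and $V(x)\to\infty$ as $|x|\to\infty$.

\smallskip
\noindent{\it Condition III.} Whenever $\sup_j\lambda_1(B(x_j,1))<\infty$, there is an
open set $G$ with $|\R^n\setminus G|=0$ such that a subsequence of $V(\cdot+x_j)$ is
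bounded in $L^\kappa_{loc}(G)$. If $s\in2\N$, we also require $G$ to be connected.

\smallskip
Condition III restricts $V$ only near the wells of $H$. Here are some examples.
\begin{itemize}
\item[($\mathbf a_1$)] It holds if $\sup_x\|V\|_{L^\kappa(B(x,1))}<\infty$. For $s<n$,
the exponent $\kappa=n/s$ is the scale-critical one.
\item[($\mathbf a_2$)] It holds if $V\in L^\kappa_{loc}$ and $H$ has compact resolvent,
in particular under Condition II. Indeed, then $\lambda_1(\{|x|>r\})\to\infty$ as
$r\to\infty$, so the sequences $\{x_j\}$ in question are bounded.
\item[($\mathbf a_3$)] It holds for each polynomial bounded below. By the Sobolev
inequality, a bound on $\lambda_1(B(x,1))$ bounds $V$ on a subset of $B(x,1)$ of
definite measure. The Remez inequality then bounds $V$ on each $B(x,R)$.
\item[($\mathbf a_4$)] For $s=2$, it holds for shifted subcritical Hardy potentials and
for many-body Coulomb potentials. One takes for $G$ the complement of the limit of the
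translated singular sets.
\end{itemize}

\subsection{Concepts}
Let $E\subset\R^n$ be measurable.
\begin{itemize}
\item[($\mathbf b_1$)] The \emph{optimal decay rate} $\omega(E)\le+\infty$ is the
supremum of all $\omega\in\R$ for which there are a bounded operator $K$ on $L^2(\R^n)$
and $M>0$ with
\begin{equation}\label{decay}
\|e^{-t(H-\chi_EK)}\|\le Me^{-\omega t}\quad\text{for all }t\ge0.
\end{equation}
The set $E$ is \emph{stabilizable} in the sense of \cite{HWW} when $\omega(E)>0$. It is
\emph{rapidly stabilizable} when $\omega(E)=+\infty$.
\item[($\mathbf b_2$)] For $R\ge1$, let
\[
E^R:=\{x\in\R^n:|E\cap B(x,R)|\ge1/R\}.
\]
These sets increase with $R$, and $E^R+B_L\subset E^{R+L}$. We call $\R^n\setminus E^R$
the \emph{holes} of $E$ at scale $R$, and define
\[
\Lambda(E):=\lim_{R\to\infty}\lambda_1(\R^n\setminus E^R).
\]
\item[($\mathbf b_3$)] We say that $E$ is \emph{thick along} a set $S$ if $S\subset E^R$
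for some $R$. For $S=\R^n$ this is the usual thickness. The \emph{wells} of $H$ are
the sets
\[
W(\mu,L):=\{x\in\R^n:\lambda_1(B(x,L))<\mu\},\qquad\mu\in\R,\ L\ge1.
\]
\end{itemize}

\subsection{Aim and motivation}
Thick sets are exactly the observable sets of the heat equation \cite{EV,WWZZ}. Huang,
Wang and Wang \cite{HWW} proved that the stabilizable sets are the thick sets for
$\fl-c$ with $c\ge0$, and the sets of positive measure for $-\Delta+|x|^2-c$ with
$c\ge n$. For $-\Delta+V$ they gave sufficient conditions: thickness under Condition I,
and being a nonempty open set under Condition II. They pointed out that a
characterization was missing there.

The thickness criterion was later extended to rapid stabilization \cite{LWXY}, to radial
Fourier multipliers \cite{AM}, and to product sets for Grushin operators \cite{HWY}. For
$s=2$, spectral inequalities give sufficient conditions for bounded potentials
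\cite{LBM} and for potentials of power growth \cite{DSV,MZ}. For uncertainty principles
at low energy, see \cite{BLS,LeS,SS}. When the resolvent is compact, Fattorini's
criterion reduces the problem to unique continuation for eigenfunctions \cite{BT}.

For a general potential, thickness need not be necessary and positive measure need not be
sufficient. We know of no earlier result that answers the following question.

\smallskip
\noindent{\it Which sets are stabilizable for \eqref{equ}, and what decay rate does a
given set allow?}

\subsection{Main results}
\begin{theorem}\label{thm-main}
Let $n\ge1$, $s>0$, and let $E$ be measurable. Then
\begin{equation}\label{wells}
\omega(E)\le\Lambda(E)=\sup\{\mu:E\text{ is thick along }W(\mu,L)\text{ for every }L\ge1\}.
\end{equation}
If $V$ satisfies Condition III, then
\begin{equation}\label{formula}
\omega(E)=\Lambda(E),
\end{equation}
and hence the following statements are equivalent:
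\begin{itemize}
\item[(i)] $E$ is stabilizable.
\item[(ii)] $\lambda_1(\R^n\setminus E^R)>0$ for some $R\ge1$.
\item[(iii)] For some $\mu>0$, $E$ is thick along $W(\mu,L)$ for every $L\ge1$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
Let $n\ge1$ and $s>0$.
\begin{itemize}
\item[(i)] If $\sup_x\|V\|_{L^\kappa(B(x,1))}<\infty$, then $E$ is rapidly stabilizable
if and only if it is thick. If $V$ is also periodic, then $\omega(E)=\inf\sigma(H)$
whenever $E$ is not thick.
\item[(ii)] If $V\in L^\kappa_{loc}$ and $H$ has compact resolvent, then
$\omega(E)=+\infty$ when $|E|>0$, and $\omega(E)=\inf\sigma(H)$ when $|E|=0$.
\end{itemize}
\end{corollary}

Under Condition I, the characterization needs no further assumption on $V_+$.

\begin{theorem}\label{thm-I}
Let $V$ satisfy Condition I. Then statements (i)--(iii) of Theorem \ref{thm-main} are
equivalent, and they hold if and only if $\inf\sigma(H+\chi_E)>0$.
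\end{theorem}

We comment on these results.
\begin{itemize}
\item[($\mathbf c_1$)] They contain all four theorems in the introduction of \cite{HWW}
and give the missing characterizations under Conditions I and II. For $s=2$,
Corollary \ref{cor}(ii), and the sufficiency of thickness for bounded $V$, already follow
from \cite{BT} with classical unique continuation and from \cite{LBM}, respectively.
\item[($\mathbf c_2$)] If $0<|E|<\infty$, then
$\Lambda(E)=\lim_{r\to\infty}\lambda_1(\{|x|>r\})$. This is Persson's expression
\cite{Pe} for the bottom of the essential spectrum.
\item[($\mathbf c_3$)] Let $V(x)=\operatorname{sign}x_1$. Then $E$ is stabilizable if and
only if it is thick along $\{x_1<0\}$. The rate $\omega(E)$ is $+\infty$ if $E$ is thick,
$1$ if $E$ is stabilizable but not thick, and $-1$ otherwise.
\item[($\mathbf c_4$)] Each rate $\omega<\omega(E)$ is attained by the explicit feedback
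\eqref{feedback}. Our proof uses compactness and gives no explicit bound on its norm.
\end{itemize}

\subsection{Potentials with no upper bound}
One would like to have \eqref{formula} for every $V$. This is false.

\begin{theorem}\label{thm-counter}
For all $n\ge1$ and $s>0$, there are a smooth potential $V$, bounded below, and a thick
set $E$ which is not stabilizable.
\end{theorem}

The reason is that a high potential can shield $E$ from the wells. In two settings we
can correct for this exactly. Call $E$ \emph{regular} if the sets
$F_\delta:=\{y\in E:B(y,\delta)\not\subset E\}$ satisfy
$\sup_x|F_\delta\cap B(x,1)|\to0$ as $\delta\to0$. Any union of balls of a fixed radius
is an example.

\begin{theorem}\label{thm-free}
The formula $\omega(E)=\lim_{R\to\infty}\lambda_1(\R^n\setminus A_R)$ holds in each of
the following cases.
\begin{itemize}
\item[(i)] $s\notin2\N$, $V$ is subject only to \eqref{standing}, and $E$ is regular.
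Here $A_R:=U_R+B_R$, where $U_R$ is the union of the balls $B\subset E$ of radius at most
$1$ with $\lambda_1(B)\le R$.
\item[(ii)] $n=1$, $s=2$, $V$ is bounded below, and $E$ is measurable. Here $A_R$ is the
union of the open intervals $I$ with $\int_I(1+|V|)\le R$ and $|E\cap I|\ge1/R$.
\end{itemize}
\end{theorem}

We do not have a geometric formula for $\omega(E)$ when Condition III fails and neither
case applies. The main such situation is $s=2$, $n\ge2$. Our method would require unique
continuation for limits of uncontrolled potentials, which may be singular measures.

\subsection{Plan of the paper}
Section \ref{sec-abstract} expresses $\omega(E)$ through approximate eigenfunctions and
compares it with Dirichlet energies. Section \ref{sec-uc} proves the unique continuation
theorem that we use in place of a spectral inequality. Section \ref{sec-main} proves
Theorem \ref{thm-main}, Corollary \ref{cor} and Theorem \ref{thm-I}. Section
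\ref{sec-free} proves Theorems \ref{thm-counter} and \ref{thm-free}.

\section{An abstract criterion for stabilization}\label{sec-abstract}

Fix $b$ so large that $H+b\ge1$ and $\h(u)+b\|u\|^2$ is equivalent to $\|u\|_\Q^2$. We
call $\{u_j\}\subset D(H)$ a \emph{$\lambda$-sequence} if
\[
\|u_j\|=1,\qquad\|(H-\lambda)u_j\|\to0,\qquad\|\chi_Eu_j\|\to0.
\]
Such a sequence is bounded in $\Q$. Let $\Sigma(E)$ be the set of $\lambda\in\R$ for
which a $\lambda$-sequence exists.

\begin{lemma}\label{lem-spectral}
Let $u_j\in\Q$ be unit vectors with $\limsup\h(u_j)\le\mu<\infty$. If
$\chi_E\varphi(H)u_j\to0$ for every $\varphi\in C_c(\R)$, then $\inf\Sigma(E)\le\mu$.
\end{lemma}

\begin{proof}
The spectral measures of the $u_j$ are supported in $[-b,\infty)$ and have bounded means.
So a subsequence converges weakly to a probability measure $\nu$ with mean at most $\mu$.
Pick $\lambda\le\mu$ in the support of $\nu$. Given $\varepsilon>0$, take
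$\varphi\in C_c(\lambda-\varepsilon,\lambda+\varepsilon)$ with $\varphi(\lambda)=1$. Then
$\|\varphi(H)u_j\|^2\to\int|\varphi|^2\d\nu>0$. The normalizations $v_j$ of
$\varphi(H)u_j$ satisfy $\|(H-\lambda)v_j\|\le\varepsilon$ and $\chi_Ev_j\to0$. A
diagonal argument gives $\lambda\in\Sigma(E)$.
\end{proof}

The next result is a Hautus test (compare \cite{BT,KWY}). Its proof uses a classical
Gramian feedback (compare \cite{Ko}).

\begin{proposition}\label{prop-hautus}
We have $\omega(E)=\inf\Sigma(E)$.
\end{proposition}

\begin{proof}
If $\{u_j\}$ is a $\lambda$-sequence and $K$ is bounded, then
$(H-K^*\chi_E-\lambda)u_j\to0$. Passing to adjoints gives
$\|e^{-t(H-\chi_EK)}\|\ge e^{-\lambda t}$ for all $t\ge0$. Thus
$\omega(E)\le\inf\Sigma(E)$.

Now let $\omega<\inf\Sigma(E)$. Let $P$ be the spectral projection of $H$ for
$(-\infty,\omega]$, and let $X$ be its range. If $X=\{0\}$, then $K=0$ gives
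\eqref{decay}. Otherwise, define the bounded operators
\[
A:=(\omega+1-H)|_X\ge1,\qquad\mathcal G:=\int_0^\infty e^{-tA}P\chi_Ee^{-tA}\d t
\]
on $X$. They satisfy $A\mathcal G+\mathcal GA=P\chi_E|_X$.

We claim that $\mathcal G$ is invertible. If not, there are unit vectors $u_j\in X$ with
$\int_0^\infty\|\chi_Ee^{-tA}u_j\|^2\d t\to0$. Integration against $t^{k-1}e^{-t}$ gives
$\chi_E(A+1)^{-k}u_j\to0$ for every $k\ge1$. By the Stone--Weierstrass theorem,
$\chi_E\varphi(H)u_j\to0$ for every $\varphi\in C_c(\R)$. Lemma \ref{lem-spectral} gives
$\inf\Sigma(E)\le\omega$, a contradiction. So we may set
\begin{equation}\label{feedback}
K:=-\mathcal G^{-1}P.
\end{equation}
If $y'=-Hy+\chi_EKy$, then
\[
(Py)'=-(H+A+\mathcal GA\mathcal G^{-1})Py=-\mathcal G(\omega+1+A)\mathcal G^{-1}Py.
\]
Hence $\|Py(t)\|\le Ce^{-(\omega+2)t}\|y(0)\|$. Since $Ky$ depends only on $Py$ and
$\|e^{-tH}(1-P)\|\le e^{-\omega t}$, Duhamel's formula for $(1-P)y$ gives \eqref{decay}.
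\end{proof}

We next collect some localization estimates of IMS type. Below, $\varepsilon(L)$ denotes
quantities that tend to $0$ as $L\to\infty$. Fix a real $\theta\in C_0^\infty(B_1)$ with
$\|\theta\|=1$, and put $\theta_{L,z}(x):=L^{-n/2}\theta((x-z)/L)$.

\begin{lemma}\label{lem-cutoff}
\textup{(i)} Given $A\subset\R^n$ and $L\ge1$, there is a smooth
$\eta:\R^n\to[0,1]$, equal to $0$ on $A$ and to $1$ outside $A+B_{2L}$, such that,
uniformly in $A$,
\[
\|\eta u\|_\Q\le C\|u\|_\Q,\qquad
|\h(\eta u,v)-\h(u,\eta v)|\le\varepsilon(L)\|u\|_\Q\|v\|_\Q.
\]
\textup{(ii)} For $L>0$, we have $\int\|\theta_{L,z}u\|_\Q^2\d z\le C(L)\|u\|_\Q^2$ and
\[
\int\|\theta_{L,z}u\|^2\d z=\|u\|^2,\qquad
\int\h(\theta_{L,z}u)\d z\le\h(u)+\varepsilon(L)\|u\|_\Q^2.
\]
\textup{(iii)} The norm of $\chi_F:H^a\to L^2$ tends to $0$ as
$\sup_x|F\cap B(x,1)|\to0$.
\end{lemma}

\begin{proof}
Let $\psi_L$ be a standard mollifier supported in $B_L$.

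(i) Take $\eta:=1-\chi_{A+B_L}*\psi_L$. Then
$|\partial^\alpha\eta|\le C_\alpha L^{-|\alpha|}$, which gives the first bound. With
$\mathcal C_\eta:=[|D|^a,\eta]$,
\begin{equation}\label{comm}
\h(\eta u,v)-\h(u,\eta v)=(\mathcal C_\eta u,|D|^av)-(|D|^au,\mathcal C_\eta v).
\end{equation}
Write $|D|^a$ as $m(D)$ plus convolution with $k$, where $m\in S^a_{1,0}$ and $k\in L^1$.
The commutator $[m(D),\eta]:H^{a-1}\to L^2$ has norm $O(1/L)$. The other commutator is
dominated by convolution with $|k(x)|\min\{1,C|x|/L\}$, whose $L^1$ norm tends to $0$.
This gives the second bound. It also shows that $\mathcal C_\eta$ maps
$H^{\max\{a-1,0\}}$ boundedly to $L^2$, for any smooth $\eta$ with bounded derivatives of
all orders.

(ii) By Plancherel's theorem,
$\int\||D|^a(\theta_{L,z}u)\|^2\d z=\int(|\cdot|^s*\nu_L)|\hat u|^2$, where
$\nu_L(\xi)=L^n|\hat\theta(L\xi)|^2$ is a probability density. Moreover
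$|\cdot|^s*\nu_L\le|\xi|^s+\varepsilon(L)(1+|\xi|^s)$. The terms without derivatives are
reproduced exactly.

(iii) We have $\|u-\psi_\delta*u\|\le o(1)\|u\|_{H^a}$ as $\delta\to0$. For fixed
$\delta<1$,
\[
\int_F|\psi_\delta*u|^2\le\int|u|^2(\psi_\delta*\chi_F)
\le C(\delta)\sup_x|F\cap B(x,1)|\,\|u\|^2.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop-compare}
Let $\{A_R\}_{R\ge1}$ be measurable sets with $A_R+B_L\subset A_{R+L}$ for all $L>0$, and
let $\Lambda:=\lim_{R\to\infty}\lambda_1(\R^n\setminus A_R)$.
\begin{itemize}
\item[(i)] If $\sup\{\|\chi_Eu\|:\|u\|_\Q\le1,\ u=0\text{ on }A_R\}\to0$ as $R\to\infty$,
then $\omega(E)\le\Lambda$.
\item[(ii)] If a $\lambda$-sequence tends to $0$ in $L^2(A_R)$ for every $R$, then
$\Lambda\le\lambda$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) We may assume $\Lambda<\infty$. Choose unit vectors $u_j$ vanishing on $A_{3j}$ with
$\h(u_j)\le\Lambda+1/j$. Let $\eta_j$ be given by Lemma \ref{lem-cutoff}(i) with $A=A_j$
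and $L=j$, so that $\eta_ju_j=u_j$. For $T:=(H+b)^{-1}$,
\[
([\eta_j,T]f,g)=\h(\eta_jTf,Tg)-\h(Tf,\eta_jTg).
\]
Thus $\|[\eta_j,T]\|\to0$, and $T^ku_j-\eta_jT^ku_j\to0$ for each $k\ge1$. The functions
$\eta_jT^ku_j$ are bounded in $\Q$ and vanish on $A_j$. Hence $\chi_ET^ku_j\to0$. We
conclude by the Stone--Weierstrass theorem, Lemma \ref{lem-spectral} and Proposition
\ref{prop-hautus}.

(ii) Fix $R$ and $L$, and take $\eta$ for $A=A_R$. Then $\eta u_j$ vanishes on $A_R$.
Also $\|\eta u_j\|\to1$, because $\eta=1$ outside $A_{R+2L}$. Moreover
\[
|\h(\eta u_j)-\lambda\|\eta u_j\|^2|\le|((H-\lambda)u_j,\eta^2u_j)|+C\varepsilon(L).
\]
Let $j\to\infty$ and then $L\to\infty$ to get $\lambda_1(\R^n\setminus A_R)\le\lambda$.
\end{proof}

\section{Unique continuation from measurable sets}\label{sec-uc}

The operator $\fl$ is convolution with a distribution of order at most $s+2$. Away from
the origin this distribution equals $c_{n,s}|x|^{-n-s}$, and $c_{n,s}\ne0$ exactly when
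$s\notin2\N$. Since $w*w\le Cw$, it follows that
\begin{equation}\label{tail}
|\partial^\beta U|\le Mw\ \text{ for all }|\beta|\le s+2
\quad\Longrightarrow\quad|\fl U|\le CMw.
\end{equation}
In particular, $\fl v$ is a distribution for every $v\in L^1(w\d x)$.

\begin{theorem}\label{thm-uc}
Let $G\subset\R^n$ be open and $W\in L^\kappa_{loc}(G)$. Let
$v\in L^1(w\d x)\cap L^q_{loc}(G)$ solve $\fl v=Wv$ in $G$, and suppose that $v$ vanishes
on a subset of $G$ of positive measure. If $G$ is connected, then $v=0$ in $G$. If
$s\notin2\N$, then $v=0$ in $\R^n$.
\end{theorem}

For $s=2$ this goes back to \cite{JK,FG}. For fractional operators with more restricted
potentials, see \cite{FF,GR,GRSU}. The closest result is that of Prasad \cite{Pr}, who
proved strong unique continuation for $W\in L^{n/s}_{loc}$ when $n\ge3$, $0<s<2$ and
$v\in H^{s/2}(\R^n)$. Step 3 below is his cancellation argument. We need all $n$ and $s$,
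solutions without decay, and measurable zero sets, so we give a full proof.

\subsection{Two lemmas}
Let $c(z):=2^{-z}\pi^{-n/2}\Gamma(\frac{n-z}2)/\Gamma(\frac z2)$. The fundamental solution
of $\fl$ is $\Phi(x)=c(s)|x|^{s-n}$ if $s-n\notin2\N$, and a multiple of
$|x|^{s-n}\log|x|$ otherwise. Put
\[
R_N(x,y):=\Phi(x-y)-\sum_{|\alpha|<N}\frac{x^\alpha}{\alpha!}\partial^\alpha\Phi(-y).
\]
The following Carleman estimate and the scheme of its proof are due to Jerison, Kenig and
Stein \cite{JK,St}; see also \cite{Sa,Seo}. We include a proof covering our full range of
parameters.

\begin{lemma}\label{lem-carleman}
There is $C_0$ such that, for every integer $N\ge s+2$, with $\tau:=N-\frac12$, and every
$f$ supported in $B_1$,
\[
\Big\||x|^{-\tau-\frac nq}\int R_N(x,y)f(y)\d y\Big\|_{L^q}
\le C_0\big\||y|^{-\tau-\frac nq}f\big\|_{L^p}.
\]
\end{lemma}

\begin{proof}
Let $t:=|x|/|y|$, let $\vartheta$ be the angle between $x$ and $y$, and put
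\[
\Pi(\zeta):=1-2\zeta\cos\vartheta+\zeta^2,\qquad d:=\Pi(t)^{1/2}.
\]
Let $r_z(t)$ be $c(z)\Pi(t)^{(z-n)/2}$ minus its Taylor polynomial of degree $N-1$ at
$t=0$. In the logarithmic case, define $r_s$ in the same way from the corresponding
multiple of $\Pi^{(s-n)/2}\log\Pi$. In both cases $R_N(x,y)=|y|^{s-n}r_s(t)$.

Let $T_z$ have kernel $t^{-\tau}r_z(t)$ with respect to the measure $|y|^{-n}\d y$. In
logarithmic polar coordinates, this is the product measure on the cylinder
$\R\times\mathbb S^{n-1}$. We have
$|x|^{-\tau}\int R_Nf\d y=T_s(|y|^{s-\tau}f)$, and $s-n/p\ge-n/q$ by \eqref{exponents}.
So it suffices to bound $T_s:L^p\to L^q$ on the cylinder, uniformly in $N$.

\smallskip
\noindent{\it Step 1. We treat $s>n-1$ by a kernel bound.}

Let $\beta:=\re z-n>-1$, $N\ge\beta+2$ and $0<\vartheta<\pi$. The principal branch $g$ of
the function defining $r_z$ is holomorphic off the two cuts $\zeta=\cos\vartheta+i\sigma$,
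$|\sigma|\ge\sin\vartheta$. Cauchy's formula gives
\[
r_z(t)=\frac{t^N}{2\pi i}\oint\frac{g(\zeta)}{\zeta^N(\zeta-t)}\d\zeta,
\]
where the contour surrounds $0$ and $t$. Deform it onto the cuts. There, with
$\varrho^2:=\sigma^2-\sin^2\vartheta$,
\[
\Pi=-\varrho^2,\qquad|\zeta|^2=1+\varrho^2,\qquad|\zeta-t|^2=d^2+\varrho^2,
\qquad|{\rm d}\sigma|\le{\rm d}\varrho.
\]
The jump of $g$ is at most $C(z)\varrho^\beta$, also in the logarithmic case. Therefore
\[
|r_z(t)|\le C(z)t^N\int_0^\infty
\frac{\varrho^\beta\d\varrho}{(1+\varrho^2)^{(\beta+2)/2}(d^2+\varrho^2)^{1/2}}.
\]
By continuity this holds for $\vartheta\in\{0,\pi\}$ too, when $d>0$. The integral is
always $O(1/d)$. For $d\le1$, it is $O(d^\beta)$ if $\beta<0$, and $O(\log(2/d))$ if
$\beta\ge0$.

Thus, uniformly in $N$, the kernel of $T_z$ is $O(e^{-|\log t|/2})$ for
$t\notin[\frac12,2]$. For $t\in[\frac12,2]$, where $d$ is comparable to the distance on
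the cylinder, it has a singularity at most $d^\beta$ or logarithmic. The
Hardy--Littlewood--Sobolev and Young inequalities now prove the lemma for $s>n-1$. On the
line $\re z=n-\frac12$, they also give
\begin{equation}\label{endpoint}
\|T_z\|_{L^{p_1}\to L^{p_1'}}\le Ce^{C|z|^2},\qquad
\frac1{p_1}=\frac12+\frac{n-1/2}{2n}.
\end{equation}

\smallskip
\noindent{\it Step 2. We treat $0<s\le n-1$ by interpolation.}

Let $Y_l$ be a spherical harmonic of degree $l$, extended to be homogeneous of degree $0$.
For $0<\re z<n$ and $\re z-n<\re\zeta<0$, Bochner's formula gives
\[
c(z)\int|x-y|^{z-n}|y|^{\zeta-z}Y_l(y)\d y=m_l(z,\zeta)|x|^\zeta Y_l(x),
\]
where
\[
m_l(z,\zeta)=2^{-z}\,\frac{\Gamma(\frac{l-\zeta}2)}{\Gamma(\frac{l-\zeta+z}2)}\,
\frac{\Gamma(\frac{n+l+\zeta-z}2)}{\Gamma(\frac{n+l+\zeta}2)}.
\]
The integral is a Mellin transform in $t$. Subtracting the first $N$ Taylor terms
continues it analytically to $N-1<\re\zeta<N$. Hence $T_z$ multiplies
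$|y|^{i\xi}Y_l$ by $m_l(z,\tau+i\xi)$. We use this to define $T_z$ on the closed strip
$0\le\re z\le n-\frac12$.

Each quotient in $m_l$ has the form $\Gamma(\alpha)/\Gamma(\alpha+\frac z2)$, where
$\re\alpha\ge\frac14$ or $\re\alpha\in\frac14+\frac12\mathbb Z$. With
$\Psi:=\Gamma'/\Gamma$,
\[
\frac{\Gamma(\alpha)}{\Gamma(\alpha+\frac z2)}
=e^{-\Psi(\alpha)z/2}\prod_{k\ge0}\Big(1+\frac z{2(\alpha+k)}\Big)e^{-\frac z{2(\alpha+k)}}.
\]
For these $\alpha$, the sum $\sum_k|\alpha+k|^{-2}$ is uniformly bounded. Stirling's
formula and the reflection formula give $\re\Psi(\alpha)\ge-C$ and
$|\operatorname{Im}\Psi(\alpha)|\le C$. Since $|(1+u)e^{-u}|\le e^{|u|^2/2}$, we obtain
$|m_l|\le Ce^{C|z|^2}$ on the strip, uniformly in $l$, $\xi$ and $N$. So
$\|T_z\|_{L^2\to L^2}\le Ce^{C|z|^2}$ there. Stein's interpolation theorem, between
$\re z=0$ and \eqref{endpoint}, bounds $T_s$ from $L^p$ to $L^{p'}$ with
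$\frac1p=\frac12+\frac s{2n}$. These are the required exponents.
\end{proof}

The second lemma is the antilocality of the Riesz kernel \cite{Ri}.

\begin{lemma}\label{lem-anti}
Let $v\in L^1(w\d x)$ vanish on a ball $B$. If $\int v(y)|x-y|^{-n-s}\d y=0$ for all
$x\in B$, then $v=0$.
\end{lemma}

\begin{proof}
Applying $\Delta_x^k$ gives $\int v(y)|x-y|^{-n-s-2k}\d y=0$ for all $k\in\N$ and
$x\in B$. Fix $x\in B$ and $t>0$. Outside $B$, the function
$|x-y|^{n+s}e^{-|x-y|^2/4t}$ is a uniform limit of polynomials in $|x-y|^{-2}$, by the
Weierstrass theorem. Hence $e^{t\Delta}v=0$ in $B$. As $e^{t\Delta}v$ is real analytic, it
vanishes everywhere. Let $t\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-uc}}
Let $Z:=\{v=0\}$. We prove the following claim.

\smallskip
\noindent{\it If $Z$ has positive lower density at $x_0\in G$, then $v=0$ near $x_0$.}
\smallskip

The claim implies the theorem. Indeed, the largest open set $U\subset G$ on which $v=0$ is
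nonempty, by Lebesgue's density theorem. If $G$ is connected and $U\ne G$, then some ball
in $U$ has a boundary point in $G\setminus U$. This contradicts the claim. If
$s\notin2\N$, we apply Lemma \ref{lem-anti} to a ball in $U$.

Let $x_0=0$. Choose $\rho<1$ with $\overline{B_\rho}\subset G$, and
$\chi\in C_0^\infty(B_\rho)$ with $0\le\chi\le1$ and $\chi=1$ on $B_{\rho/2}$. Put
\[
f:=\chi Wv\in L^p,\qquad g:=v-\Phi*f.
\]

\noindent{\it Step 1. We show that $g$ is real analytic in $B_{\rho/4}$.}

Let $|\alpha|>2s$, $\varphi\in C_0^\infty(B_{\rho/4})$ and
$U_\alpha:=\partial^\alpha\Phi*\varphi$. Then $\fl U_\alpha=\partial^\alpha\varphi$.
Testing the equation with $\chi U_\alpha$ gives
\[
\int g\,\partial^\alpha\varphi=\int v\,\fl\big((1-\chi)U_\alpha\big).
\]
Cauchy's estimates give
$|\partial^\alpha\Phi(y)|\le C^{|\alpha|+1}\alpha!\,|y|^{s-n-|\alpha|}$. So
$(1-\chi)U_\alpha$ satisfies the hypothesis of \eqref{tail} with
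$M=C^{|\alpha|+1}\alpha!\,\|\varphi\|_{L^1}$, where $C$ depends on $\rho$. Hence
$|\partial^\alpha g|\le C^{|\alpha|+1}\alpha!$ in $B_{\rho/4}$ for all $|\alpha|>2s$.

\smallskip
\noindent{\it Step 2. We show that $M(r):=\|v\|_{L^q(B_r)}$ is $O(r^k)$ for every $k$.}

Fix $N\ge s+2$ and let $r$ be small. We approximate $v=\Phi*f+g$ in $L^q(B_r)$ by
polynomials of degree less than $N$, treating three kinds of terms.

The part of $f$ in $B_{2r}$ contributes at most $Cr^{s-n/\kappa}\|f\|_{L^p(B_{2r})}$. This
follows by scaling from the Hardy--Littlewood--Sobolev or Young inequality. In the
logarithmic case, scaling produces an extra polynomial of degree $s-n$, which we discard.

For $|y|\ge2|x|$ we have $|R_N(x,y)|\le C_N|x|^N|y|^{s-n-N}$. By H\"older's inequality,
the part of $f$ in $2^kr\le|y|<2^{k+1}r$, $k\ge1$, contributes at most
\[
C_N(2^kr)^{s-n/\kappa}2^{-kN}\|f\|_{L^p(B_{2^{k+1}r})}.
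\]
Here $(2^kr)^{s-n/\kappa}\le1$ whenever the shell meets the support of $f$. Finally, $g$
contributes at most $C_Nr^N$.

Since $|Z\cap B_r|\ge c|B_r|$, every polynomial $P$ of degree less than $N$ satisfies
\[
\|P\|_{L^q(B_r)}\le C_N\|P\|_{L^q(Z\cap B_r)}\le C_N\|v-P\|_{L^q(B_r)}.
\]
Altogether, for all small $r$,
\begin{equation}\label{recursion}
M(r)\le C_N\Big(\sum_{k\ge1}2^{-kN}\|f\|_{L^p(B_{2^kr})}+r^N\Big).
\end{equation}
Choose $r_0<\rho$ such that \eqref{recursion} holds for $r\le r_0$ and
$C_N\|W\|_{L^\kappa(B_{r_0})}\le\frac12$. Let $S(r):=\sup_{r\le t\le r_0}t^{1-N}M(t)$. In
the terms with $2^kr\le r_0$, use
$\|f\|_{L^p(B_t)}\le\|W\|_{L^\kappa(B_{r_0})}M(t)$. The other terms add up to $O(r^N)$.
We get $r^{1-N}M(r)\le\frac12S(r)+C$, with $C$ independent of $r$. Since $S$ is
nonincreasing, $S(r)\le\frac12S(r)+C$. Thus $M(r)=O(r^{N-1})$.

\smallskip
\noindent{\it Step 3. We show that $v=0$ near $0$.}

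Choose $r_1<\rho/4$ such that $C_0\|W\|_{L^\kappa(B_{r_1})}\le\frac12$ and
$\sum_\alpha|\partial^\alpha g(0)|r_1^{|\alpha|}/\alpha!<\infty$, with $g$ equal to its
Taylor series in $B_{r_1}$. Let $N\ge s+2$ and $\tau=N-\frac12$. By Step 2,
\[
X_N:=\||x|^{-\tau-n/q}v\|_{L^q(B_{r_1})}<\infty,\qquad|y|^{-\tau-n/q}f\in L^p,
\]
and all the integrals $\int\partial^\alpha\Phi(-y)f(y)\d y$ converge. Therefore
\[
v=\int R_N(\cdot,y)f(y)\d y+g_N\quad\text{in }B_{r_1},
\]
where $g_N-g$ is a polynomial of degree less than $N$. By Lemma \ref{lem-carleman},
$|x|^{-\tau-n/q}g_N\in L^q(B_{r_1})$. This forces $g_N$ to vanish to order $N$ at $0$. So
$g_N$ is the Taylor remainder of $g$, and $|g_N(x)|\le C(|x|/r_1)^N$ with $C$ independent
of $N$. Lemma \ref{lem-carleman} and H\"older's inequality now give
\[
X_N\le\tfrac12X_N+C_0r_1^{-\tau-n/q}\|f\|_{L^p}+Cr_1^{-\tau}.
\]
Hence $\|(r_1/|x|)^\tau v\|_{L^q(B_{r_1})}$ stays bounded as $N\to\infty$, and $v=0$ in
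$B_{r_1}$.\qed

\section{Proofs of the main results}\label{sec-main}

The next lemma extracts a generalized eigenfunction of a limit operator, in the spirit of
Shnol's theorem and of \cite{LS}. Its point is that the centers can be chosen near any
set that carries a part of the mass.

\begin{lemma}\label{lem-limit}
Let $\{u_j\}$ be a $\lambda$-sequence which does not tend to $0$ in $L^2(A)$. Along a
subsequence, there are $x_j\in A+B_1$ and $c_j>0$ with the following properties, where
$v_j:=c_ju_j(\cdot+x_j)$ and $H_j:=\fl+V(\cdot+x_j)$.
\begin{itemize}
\item[(i)] For each $\chi\in C_0^\infty(\R^n)$, $\{\chi v_j\}$ is bounded in $H^a$.
\item[(ii)] $v_j\to v\ne0$ weakly in $L^2(w\d x)$ and strongly in $L^2_{loc}$.
\item[(iii)] $(H_j-\lambda)v_j\to0$ and $\chi_{E-x_j}v_j\to0$ in $L^2_{loc}$.
\item[(iv)] $\sup_j\lambda_1(B(x_j,1))<\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $J:=(1-\Delta)^{a/2}$. Choose $\varepsilon_j\downarrow0$ slowly enough that the
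functions
\[
e_j:=|Ju_j|^2+(1+V_+)|u_j|^2+\varepsilon_j^{-1}\big(|(H-\lambda)u_j|^2+\chi_E|u_j|^2\big)
\]
are bounded in $L^1$. Then so are $w*e_j$. Put $m_j(x):=\int_{B(x,1/2)}|u_j|^2$. Along a
subsequence,
\[
\int_{A+B_1}m_j\ge|B_{1/2}|\int_A|u_j|^2\ge c>0.
\]
Hence there are $x_j\in A+B_1$ with $m_j(x_j)>0$ and $(w*e_j)(x_j)\le Cm_j(x_j)$. Take
$c_j:=m_j(x_j)^{-1/2}$. Then $\|v_j\|_{L^2(B_{1/2})}=1$ and
\[
\int c_j^2\,e_j(x+x_j)\,w(x)\d x\le C.
\]
This proves (iii), and it bounds $v_j$ and $Jv_j$ in $L^2(w\d x)$. Away from the origin,
the kernel of $J^{-1}$ is smooth and decays exponentially with all its derivatives. So
$\chi J^{-1}$ maps $L^2(w\d x)$ boundedly to $H^a$. This gives (i), and (ii) follows from
Rellich's theorem. For (iv), use the trial function $(\chi v_j)(\cdot-x_j)$, where
$\chi\in C_0^\infty(B_1)$ equals $1$ on $B_{1/2}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}
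There are three steps.

\smallskip
\noindent{\it Step 1. We show that $\omega(E)\le\Lambda(E)$.}

Let $R\ge2$. If $B(x,1)$ contains a point $y\in E\setminus E^R$, then
$|E\cap B(x,1)|\le|E\cap B(y,R)|<1/R$. Thus
$\sup_x|(E\setminus E^R)\cap B(x,1)|\le1/R$. By Lemma \ref{lem-cutoff}(iii), we can apply
Proposition \ref{prop-compare}(i) with $A_R=E^R$.

\smallskip
\noindent{\it Step 2. We prove the equality in \eqref{wells}.}

Let $\mu<\Lambda(E)$. Then $\mu<\lambda_1(\R^n\setminus E^R)$ for some $R$. Each ball
$B(x,L)$ with $x\in W(\mu,L)$ must meet $E^R$. Hence $W(\mu,L)\subset E^{R+L}$.

Conversely, suppose that $E$ is thick along every $W(\mu,L)$ and that
$\Lambda(E)<\infty$. Given $L$, choose $R$ with $W(\mu,L)\subset E^R$. Choose a unit
vector $u$ vanishing on $E^{R+L}$ with $\h(u)\le\Lambda(E)+1/L$. For $z\in W(\mu,L)$ we
have $\theta_{L,z}u=0$. So $\mu\|\theta_{L,z}u\|^2\le\h(\theta_{L,z}u)$ for every $z$.
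Integrating and using Lemma \ref{lem-cutoff}(ii), we get
$\mu\le\Lambda(E)+1/L+C\varepsilon(L)$. Let $L\to\infty$.

\smallskip
\noindent{\it Step 3. We show that $\omega(E)\ge\Lambda(E)$ under Condition III.}

By Propositions \ref{prop-hautus} and \ref{prop-compare}(ii), it suffices to prove that
every $\lambda$-sequence tends to $0$ in $L^2(E^R)$ for every $R$. Suppose that this fails
for some $R$. Lemma \ref{lem-limit} gives points $x_j\in E^{R+1}$ and a limit $v\ne0$.

Along a subsequence, $\chi_{E-x_j}$ converges weakly-$*$ in $L^\infty$ to a function
$\gamma\ge0$, and $\int_{B_{R+1}}\gamma\ge1/(R+1)$. Parts (ii) and (iii) of the lemma give
$\gamma v=0$. Thus $v$ vanishes on a set of positive measure.

By part (iv) and Condition III, we may also assume that
$V(\cdot+x_j)\rightharpoonup V_\infty$ in $L^\kappa_{loc}(G)$. By part (i), $\{v_j\}$ is
bounded in $L^q_{loc}$. Hence $v\in L^q_{loc}$, and $v_j\to v$ in $L^{q/2}_{loc}$. Note
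that $q/2$ is the exponent conjugate to $\kappa$. For $\varphi\in C_0^\infty(G)$, we have
$|\fl\varphi|\le Cw$ by \eqref{tail}. We can therefore pass to the limit in
$((H_j-\lambda)v_j,\varphi)\to0$ and obtain
\[
\fl v=(\lambda-V_\infty)v\quad\text{in }G.
\]
Since $L^2(w\d x)\subset L^1(w\d x)$ and $|\R^n\setminus G|=0$, Theorem \ref{thm-uc} gives
$v=0$. This contradiction proves \eqref{formula}, and the equivalences follow.\qed

\subsection{Proof of Corollary \ref{cor}}
(i) If $E$ is thick, it has no holes at large scales, so $\Lambda(E)=+\infty$. Otherwise
$\R^n\setminus E^R$ contains arbitrarily large balls for each $R$. Hence
\[
\inf\sigma(H)\le\Lambda(E)\le\inf_L\sup_x\lambda_1(B(x,L))<\infty.
\]
For periodic $V$ the outer bounds agree, since compactly supported functions are dense in
$\Q$.

(ii) If $|E|>0$, every ball lies in $E^R$ for large $R$, and ($\mathbf a_2$) gives
$\Lambda(E)=+\infty$. If $|E|=0$, then $E^R$ is empty.\qed

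\subsection{Proof of Theorem \ref{thm-I}}
If $\inf\sigma(H+\chi_E)>0$, then $K=-I$ stabilizes. By \eqref{wells}, statement (i)
implies (ii), and (ii) is equivalent to (iii). Since $H\ge0$, it remains to show that
$\inf\sigma(H+\chi_E)=0$ implies $\Lambda(E)\le0$.

Take unit vectors $u_j\in D(H)$ with $(H+\chi_E)u_j\to0$. Then
\[
(1-\delta_0)\||D|^au_j\|^2+\|\chi_Eu_j\|^2\to0,
\]
so $\{u_j\}$ is a $0$-sequence. The $\hat u_j$ concentrate at the origin. Hence
$\|u_j(\cdot+h)-u_j\|\to0$ uniformly for $|h|\le R$. For $x\in E^R$,
\[
|u_j(x)|^2\le2R\int_{B_R}\big((\chi_E|u_j|^2)(x+h)+|u_j(x+h)-u_j(x)|^2\big)\d h.
\]
Integrating in $x$ shows that $u_j\to0$ in $L^2(E^R)$. Proposition \ref{prop-compare}(ii)
gives $\Lambda(E)\le0$.\qed

\section{Proofs of Theorem \ref{thm-counter} and Theorem \ref{thm-free}}\label{sec-free}

\subsection{Proof of Theorem \ref{thm-counter}}
Take a smooth $\psi\ge0$ equal to $0$ on $B_{1/2}$ and to $1$ outside $B_1$. Let
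$\mu_k\ge0$ be the bottom of the spectrum of $L_k:=\fl+k\psi$. A trial function supported
in $B_{1/2}$ gives $\mu_k\le\mu_*$, with $\mu_*$ independent of $k$. Since $C_0^\infty$ is
a core of $L_k$, there are $r_k\ge1$ and unit vectors $\varphi_k\in C_0^\infty(B_{r_k})$
with $\|(L_k-\mu_k)\varphi_k\|\le1/k$. In particular,
$k\int_{|x|\ge1}|\varphi_k|^2\le\mu_*+1$.

Fix $c>\mu_*$, and choose points $x_k$ for which the balls $B(x_k,r_k+3)$ are disjoint.
Let $V\ge-c$ be smooth and equal to $k\psi(\cdot-x_k)-c$ on $B(x_k,r_k)$. Let
$E:=\R^n\setminus\bigcup_kB(x_k,1)$. A ball of radius $2$ meets at most one of the removed
balls, so $E$ is thick. If $\mu$ is a limit point of $\{\mu_k\}$, a subsequence of
$\varphi_k(\cdot-x_k)$ is a $(\mu-c)$-sequence. By Proposition \ref{prop-hautus},
$\omega(E)\le\mu_*-c<0$.\qed

\subsection{Proof of Theorem \ref{thm-free}(i)}
We verify the two hypotheses in Proposition \ref{prop-compare}.

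\smallskip
\noindent{\it Step 1. We prove the upper bound for $\omega(E)$.}

Let $\delta\in(0,1)$ and $S:=E\setminus(F_{2\delta}\cup U_R)$. For $z\in S+B_\delta$, the
ball $B(z,\delta)$ lies in $E$ but not in $U_R$. Hence $\lambda_1(B(z,\delta))>R$. By
Lemma \ref{lem-cutoff}(ii),
\[
\int_S|u|^2\le\int_{S+B_\delta}\|\theta_{\delta,z}u\|^2\d z\le\frac{C(\delta)}R\|u\|_\Q^2.
\]
If $u=0$ on $A_R\supset U_R$, the rest of $\|\chi_Eu\|$ comes from $F_{2\delta}$. That
part is small for small $\delta$, by regularity and Lemma \ref{lem-cutoff}(iii). So
Proposition \ref{prop-compare}(i) applies.

\smallskip
\noindent{\it Step 2. We prove the lower bound for $\omega(E)$.}

Suppose that a $\lambda$-sequence does not tend to $0$ in $L^2(A_R)$ for some $R$. Take
$x_j$, $v_j$ and $v\ne0$ from Lemma \ref{lem-limit}, and let $\h_j$ be the form of $H_j$.
There are balls $B^j\subset(E-x_j)\cap B_{R+3}$ whose ground state energies $\mu_j$ for
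$H_j$ are at most $R$. By \eqref{standing} and scaling, their radii are bounded below. So
we may assume that $B^j$ converges to a ball $B$. Then $v=0$ on $B$.

Let $\varphi_j$ be a normalized minimizer for $\mu_j$; it exists by Rellich's theorem. The
$\varphi_j$ are bounded in $H^a$ and supported in $\overline{B_{R+3}}$. We may assume that
$\varphi_j\to\varphi$ in $L^2$, where $\|\varphi\|_{L^2(B)}=1$.

Take real $\psi,\chi\in C_0^\infty(B)$ with $\chi=1$ near the support of $\psi$. Since
$v_j\to0$ in $L^2(B)$, the equations for $v_j$ and $\varphi_j$ give, for large $j$,
\begin{equation}\label{two}
\h_j(v_j,\psi\varphi_j)=(H_jv_j,\psi\varphi_j)\to0,\qquad
\h_j(\psi v_j,\varphi_j)=\mu_j(\psi v_j,\varphi_j)\to0.
\end{equation}
Next, $\chi v_j\rightharpoonup0$ in $H^a$. By the proof of Lemma \ref{lem-cutoff}(i), the
operator $\mathcal C_\psi:H^a\to L^2$ is compact on functions supported in a fixed ball.
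So \eqref{comm} gives
\[
\h_j(\psi v_j,\varphi_j)-\h_j(\chi v_j,\psi\varphi_j)\to0.
\]
Together with \eqref{two}, this yields $\h_j((1-\chi)v_j,\psi\varphi_j)\to0$. The two
arguments here have separated supports, so $V$ does not enter. Weak convergence in
$L^2(w\d x)$ now gives
\[
c_{n,s}\int_Bg\,\psi\bar\varphi=0,\qquad\text{where}\quad
g(x):=\int_{\R^n\setminus B}\frac{v(y)}{|x-y|^{n+s}}\d y.
\]
As $c_{n,s}\ne0$ and $\psi$ is arbitrary, $g\bar\varphi=0$ a.e. in $B$. But $g$ is real
analytic in $B$ and $\varphi\ne0$. Hence $g=0$ in $B$, and Lemma \ref{lem-anti} gives
$v=0$, a contradiction. Propositions \ref{prop-compare}(ii) and \ref{prop-hautus} finish
the proof.\qed

\subsection{Proof of Theorem \ref{thm-free}(ii)}
After adding a constant, we may assume that $V\ge1$ and define $A_R$ by the conditions
$\int_IV\le R$ and $|E\cap I|\ge1/R$. The old and new families are each contained in the
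other after multiplying $R$ by a constant. Let $\Lambda$ be the limit in the statement.

\smallskip
\noindent{\it Step 1. We show that $\omega(E)\le\Lambda$.}

The Green function of $H$ satisfies $0<\mathcal R(x,y)\le e^{-|x-y|}$. It decreases as $y$
moves away from $x$, and $\int\mathcal R(x,z)V(z)\d z\le1$. Therefore
$\mathcal R(x,y)\le|\int_x^yV|^{-1}$. For $x\notin A_R$, the interval
$\{y:|\int_x^yV|<R/2\}$ meets $E$ in measure less than $1/R$. Hence
\[
\sup_{x\notin A_R}(H^{-1}\chi_E)(x)\le\frac1R+\int_\R\min\{e^{-|y|},2/R\}\d y\to0
\quad\text{as }R\to\infty.
\]
Since $0\le e^{-tH}\chi_E\le e^{-t}$, for every $k\ge1$ and $T>0$ we have
\[
H^{-k}\chi_E\le T^{k-1}H^{-1}\chi_E+\int_T^\infty t^{k-1}e^{-t}\d t.
\]
Thus $\sup_{x\notin A_R}H^{-k}\chi_E\to0$. As $H^{-k}1\le1$, Schur's test shows that the
operator $\chi_EH^{-k}\chi_{\R\setminus A_R}$ tends to $0$ in norm. If $\Lambda<\infty$,
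take unit vectors $u_j$ vanishing on $A_j$ with $\h(u_j)\le\Lambda+1/j$. The
Stone--Weierstrass theorem and Lemma \ref{lem-spectral} give $\inf\Sigma(E)\le\Lambda$.

\smallskip
\noindent{\it Step 2. We show that $\omega(E)\ge\Lambda$.}

Fix $\lambda$ and $R$. Let $I$ be one of the intervals forming $A_R$, so that $|I|\le R$.
We claim that for $u\in D(H)$ and $f:=(H-\lambda)u$,
\begin{equation}\label{ode}
\sup_I|u|^2\le C(R,\lambda)\int_I\big(|f|^2+\chi_E|u|^2\big).
\end{equation}
We may assume that $\sup_I(|u|+|u'|)=1$ and that $\|f\|_{L^1(I)}$ is smaller than any
chosen constant depending on $R$ and $\lambda$. Gronwall's inequality gives
$|u|+|u'|\ge c$ on $I$, where $c=c(R,\lambda)>0$. Cut $I$ into $N=N(R,\lambda)$ pieces on
which $\int V$ is so small that $u$ and $u'$ oscillate by less than $c/8$. On each piece,
either $|u|\ge c/4$ throughout, or $|u(x)-u(y)|\ge\frac c2|x-y|$ for all $x,y$ in it. So
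$|\{x\in I:|u|<\varepsilon\}|\le4N\varepsilon/c$ for $\varepsilon<c/4$. Choose
$\varepsilon$ to make this less than $1/(2R)$. Then
$\int_{E\cap I}|u|^2\ge\varepsilon^2/(2R)$, which proves \eqref{ode}.

Now let $\{u_j\}$ be a $\lambda$-sequence. For $k\in\mathbb Z$, let $m_{jk}$ be the
supremum of $|u_j|$ over $A_R\cap[k,k+1]$, taken to be $0$ if this set is empty. By
\eqref{ode}, $\sum_km_{jk}^2\to0$. Fix a nonnegative $\psi\in C_0^\infty(\R)$ equal to $1$
on $[0,1]$, and put
\[
\ell_j:=\sum_km_{jk}\psi(\cdot-k),\qquad\tilde u_j:=(|u_j|-\ell_j)_+.
\]
Then $\ell_j\to0$ in $H^1$, and $\tilde u_j=0$ on $A_R$. Also
$0\le\tilde u_j\le|u_j|$, $\|\tilde u_j\|\to1$ and $|\tilde u_j'|\le|u_j'|+|\ell_j'|$.
Since $V\ge0$, we get $\limsup\h(\tilde u_j)\le\lambda$. Hence
$\lambda_1(\R\setminus A_R)\le\lambda$ for every $R$. Proposition \ref{prop-hautus}
completes the proof.\qed

\end{document}
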